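\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof for the diameter of lattice zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deza, Pournin, and Sukegawa determined, for fixed $d$, the asymptotic behavior of the largest diameter of a lattice zonotope in the hypercube $[0,k]^d$. We give a short, self-contained proof of their theorem. Both the upper and the lower bound are read from one double inequality, which locates $dk$ among the partial sums of a single sequence of integers.
\end{abstract}
\maketitle

\section{Introduction}\label{sec.0}

A lattice polytope is the convex hull of finitely many points of $\mathbb{Z}^d$, and its diameter is that of its vertex-edge graph. Linear optimization motivates the study of the largest diameter $\delta(d,k)$ among the lattice polytopes that fit in $[0,k]^d$. Naddef \cite{Naddef} proved that $\delta(d,1)=d$, Kleinschmidt and Onn \cite{KO} that $\delta(d,k)\leq kd$, and Del Pia and Michini \cite{DM} that $\delta(d,2)=\lfloor3d/2\rfloor$. In the plane, the work of Thiele \cite{Thiele} and of Acketa and \v{Z}uni\'c \cite{AZ} gives
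\begin{equation}\label{eq.plane}
\delta(2,k)\sim\frac{6}{(2\pi)^{2/3}}k^{2/3}.
\end{equation}

In higher dimensions, examples with a large diameter are found among zonotopes, the Minkowski sums of finitely many pairwise non-parallel segments. These segments are the \emph{generators} of the zonotope. Deza, Manoussakis, and Onn \cite{DMO} introduced the primitive zonotopes for this purpose, and conjectured that $\delta(d,k)$ is always attained by a zonotope. Write $\delta_z(d,k)$ for the largest diameter of a lattice zonotope in $[0,k]^d$. The following extension of (\ref{eq.plane}) is due to Deza, Pournin, and Sukegawa \cite{DPS}. It involves Riemann's zeta function at $d$, so we assume throughout that $d\geq2$.

\begin{thm}\label{thm.main}
If $d$ is fixed and $k$ tends to infinity, then
$$
\delta_z(d,k)\sim c(d)k^{\frac{d}{d+1}},\quad\text{where}\quad c(d)=\left(\frac{2^d(d+1)^d}{2\,d!\,\zeta(d)}\right)^{\frac{1}{d+1}}.
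$$
\end{thm}

In particular, $\delta(d,k)\geq(c(d)+o(1))k^{d/(d+1)}$.

The proof in \cite{DPS} goes through the primitive zonotopes $H_1(d,p)$, generated by the primitive vectors of $1$-norm at most $p$. Their diameter is estimated from the density of primitive points, which is quoted. Their width is estimated separately, by a summation by parts, Faulhaber's formula, and a splitting of the error terms. An injection between sets of generators shows that they are optimal for special values of $k$. Finally, $p$ is eliminated and the other values of $k$ are reached by interpolation. Deza and Pournin \cite{DP} later obtained an exact formula for $\delta_z(d,k)$, at the price of a longer case analysis.

Here, the only parameter is the diameter itself. Let $S(n)$ be the least possible sum of the $1$-norms of $n$ pairwise non-collinear, non-zero lattice vectors. We show that, for every $k$, the integer $n=\delta_z(d,k)$ satisfies
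$$
S(n)\leq dk<S(n+d).
$$
Thus $dk\sim S(n)$, and Theorem \ref{thm.main} follows from the growth of $S$. There are no special values of $k$, no injection, no summation by parts, and no interpolation. The count of primitive points that we need is proven as well, and it does not require M\"obius inversion.

The ingredients have the following origins. Comparing $n$ edges with the $n$ shortest primitive vectors is Jarn\'ik's idea \cite{Jarnik}; see also \cite{BE}, and \cite[Section 3]{BBL} for a related argument about zonotopes in a cone. The use of the $1$-norm and of the symmetries of the hypercube comes from \cite{AZ,DPS}. Grouping generators into orbits under a cyclic shift comes from \cite{DP}, and the above inequality is a coarse form of the formula established there. Lemma \ref{lem.count} is classical \cite{KP,Nymann}. We prove it by the familiar sorting of lattice points according to the greatest common divisor of their coordinates (see for instance \cite{AP}), combined with a folklore argument on upper limits. Our contribution is the shorter route from these ideas to Theorem \ref{thm.main}.

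Lattice lines are counted in Section \ref{sec.1}, and the double inequality is established in Section \ref{sec.2}. The two are combined in Section \ref{sec.3}.

\section{The asymptotic number of lattice lines}\label{sec.1}

From now on, $\|\cdot\|$ is the $1$-norm. A \emph{lattice line} is a line through the origin that contains another point of $\mathbb{Z}^d$. The lattice points on such a line are the integer multiples of a vector $v$, unique up to sign. We call $v$ a \emph{primitive vector} and $\|v\|$ the \emph{height} of the line. Denote by $N(t)$ the number of lattice lines of height at most $t$, and put
$$
a=\frac{2^{d-1}}{d!\,\zeta(d)}.
$$

\begin{lem}\label{lem.count}
$N(t)\sim at^d$ as $t$ tends to infinity.
\end{lem}
\begin{proof}
Let $M(t)$ be the number of non-zero lattice points of norm at most $t$. Counting in the open and in the closed orthants gives
$$
2^d\binom{\lfloor t\rfloor}{d}\leq M(t)\leq2^d\binom{\lfloor t\rfloor+d}{d},
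$$
so that $M(t)/(2t^d)$ tends to $a\zeta(d)$. A lattice line of height $h$ carries two lattice points of each of the norms $h,2h,3h,\ldots$, and therefore
$$
M(t)=2\sum_{m\geq1}N(t/m).
$$

Now set $e(t)=N(t)/t^d-a$. This function is bounded on $(0,\infty)$ because $N\leq M$ and $N$ vanishes on $(0,1)$. By the last identity,
$$
e(t)+\sum_{m\geq2}\frac{e(t/m)}{m^d}=\frac{M(t)}{2t^d}-a\zeta(d)\longrightarrow0.
$$
Let $E=\limsup_{t\to\infty}|e(t)|$. As $e$ is bounded, the series converges uniformly in $t$. We can thus bound its upper limit term by term, and obtain $E\leq(\zeta(d)-1)E$. Since $\zeta(d)\leq\pi^2/6<2$, this forces $E=0$.
\end{proof}

\section{A double inequality for the largest diameter}\label{sec.2}

Up to translation, a zonotope with $n$ generators has the form
$$
Z=[0,v_1]+\cdots+[0,v_n],
$$
where the vectors $v_j$ are non-zero and pairwise non-collinear. We use two standard facts.
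\begin{itemize}
\item[(i)] The diameter of $Z$ is $n$, and each generator is a translate of an edge.
\item[(ii)] The projection of $Z$ on the $i$-th coordinate axis is a segment of length $w_i=\sum_j|(v_j)_i|$. Hence $w_1+\cdots+w_d=\|v_1\|+\cdots+\|v_n\|$.
\end{itemize}

The second is immediate. For the first, recall that the vertices of $Z$ correspond to the regions cut out by the $n$ hyperplanes $v_j^\perp$, and its edges to pairs of adjacent regions, a step across $v_j^\perp$ changing the vertex by $\pm v_j$ \cite[Lecture 7]{Ziegler}. A generic segment between two regions crosses each hyperplane at most once, while a path between opposite regions must cross them all.

Let $h_1\leq h_2\leq\cdots$ be the heights of all the lattice lines, listed with multiplicity. The quantity $S(n)$ from the introduction is then
$$
S(n)=h_1+\cdots+h_n.
$$

\begin{thm}\label{thm.double}
If $k$ is a positive integer and $n=\delta_z(d,k)$, then
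$$
S(n)\leq dk<S(n+d).
$$
\end{thm}
\begin{proof}
Take a lattice zonotope of diameter $n$ in $[0,k]^d$. By (i), its generators are given by $n$ lattice vectors $v_j$ that span distinct lattice lines. Each has norm at least the height of its line, so by (ii),
\begin{equation}\label{eq.first}
S(n)\leq\|v_1\|+\cdots+\|v_n\|=w_1+\cdots+w_d\leq dk.
\end{equation}

The cyclic shift of the coordinates permutes the lattice lines and preserves their heights, and its orbits have at most $d$ elements. List the lattice lines by non-decreasing height, one orbit after another. The orbit of the $(n+1)$-th line ends at a position $m$ such that $n<m\leq n+d$. Pick a primitive vector on each of the first $m$ lines, and let $Z_m$ be the lattice zonotope they generate. The shift permutes these vectors up to sign, so the $d$ widths $w_i$ of $Z_m$ are equal. By (ii), their common value is $S(m)/d$. If it were at most $k$, a lattice translate of $Z_m$ would lie in $[0,k]^d$ and have diameter $m>\delta_z(d,k)$, which is impossible. Hence $dk<S(m)\leq S(n+d)$.
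\end{proof}

The first orbit consists of the coordinate axes, so $Z_m$ is $d$-dimensional. The proof is therefore valid whether or not zonotopes of lower dimension are allowed in the definition of $\delta_z(d,k)$.

\begin{rem}
Although it is not needed below, the uniqueness theorem of \cite{DPS} is the case of equality in (\ref{eq.first}). Take $m=N(p)$ for a positive integer $p$, so that $Z_m$ is a translate of $H_1(d,p)$, and take $k=S(m)/d$. By (\ref{eq.first}), a lattice zonotope in $[0,k]^d$ with at least $m$ generators has exactly $m$ of them, and their norms sum to $S(m)$. They must then be primitive and span the $m$ lines of height at most $p$. Hence this zonotope is the only translate of $Z_m$ that fits in $[0,k]^d$.
\end{rem}

\section{The asymptotic diameter of lattice zonotopes}\label{sec.3}

It remains to estimate $S(n)$ and to solve for $n$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
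The heights $h_j$ tend to infinity and satisfy $N(h_j-1)<j\leq N(h_j)$. By Lemma \ref{lem.count}, both bounds are equivalent to $ah_j^d$, and thus $h_j\sim(j/a)^{1/d}$. Equivalent positive sequences whose series diverge have equivalent partial sums. Therefore,
$$
S(n)\sim a^{-1/d}\sum_{j=1}^nj^{1/d}\sim\frac{d}{d+1}\,a^{-1/d}\,n^{(d+1)/d},
$$
and in particular $S(n+d)\sim S(n)$.

Now let $n=\delta_z(d,k)$. According to Theorem \ref{thm.double}, $n$ tends to infinity with $k$, and $dk\sim S(n)$. It follows that
$$
n^{d+1}\sim a(d+1)^dk^d=c(d)^{d+1}k^d,
$$
which is the announced estimate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
Aaron Abrams and Matteo Paris, \textsl{The probability that $(a,b)=1$}, College Mathematics Journal \textbf{23} (1992), 47.

\bibitem{AZ}
Dragan Acketa and Jovi\v{s}a \v{Z}uni\'c, \textsl{On the maximal number of edges of convex digital polygons included into an $m\times m$-grid}, Journal of Combinatorial Theory A \textbf{69} (1995), 358--368.

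\bibitem{BBL}
Imre B\'ar\'any, Julien Bureaux, and Ben Lund, \textsl{Convex cones, integral zonotopes, limit shape}, Advances in Mathematics \textbf{331} (2018), 143--169; arXiv:1610.06400.

\bibitem{BE}
Imre B\'ar\'any and Nathana\"el Enriquez, \textsl{Jarn\'ik's convex lattice $n$-gon for non-symmetric norms}, Mathematische Zeitschrift \textbf{270} (2012), 627--643.

\bibitem{DM}
Alberto Del Pia and Carla Michini, \textsl{On the diameter of lattice polytopes}, Discrete \& Computational Geometry \textbf{55} (2016), 681--687.

\bibitem{DMO}
Antoine Deza, George Manoussakis, and Shmuel Onn, \textsl{Primitive zonotopes}, Discrete \& Computational Geometry \textbf{60} (2018), 27--39.

\bibitem{DP}
Antoine Deza and Lionel Pournin, \textsl{Primitive point packing}, Mathematika \textbf{68} (2022), 979--1007; arXiv:2006.14228.

\bibitem{DPS}
Antoine Deza, Lionel Pournin, and Noriyoshi Sukegawa, \textsl{The diameter of lattice zonotopes}, Proceedings of the American Mathematical Society \textbf{148} (2020), 3507--3516; arXiv:1905.04750.

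\bibitem{Jarnik}
Vojt\v{e}ch Jarn\'ik, \textsl{\"Uber die Gitterpunkte auf konvexen Kurven}, Mathematische Zeitschrift \textbf{24} (1926), 500--518.

\bibitem{KO}
Peter Kleinschmidt and Shmuel Onn, \textsl{On the diameter of convex polytopes}, Discrete Mathematics \textbf{102} (1992), 75--77.

\bibitem{KP}
Evangelos Kranakis and Michel Pocchiola, \textsl{Counting problems relating to a theorem of Dirichlet}, Computational Geometry \textbf{4} (1994), 309--325.

\bibitem{Naddef}
Denis Naddef, \textsl{The Hirsch conjecture is true for $(0,1)$-polytopes}, Mathematical Programming \textbf{45} (1989), 109--110.

\bibitem{Nymann}
James E. Nymann, \textsl{On the probability that $k$ positive integers are relatively prime}, Journal of Number Theory \textbf{4} (1972), 469--473.

\bibitem{Thiele}
Torsten Thiele, \textsl{Extremalprobleme f\"ur Punktmengen}, Diplomarbeit, Freie Universit\"at Berlin, 1991.

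\bibitem{Ziegler}
G\"unter M. Ziegler, \textsl{Lectures on polytopes}, Graduate Texts in Mathematics, vol. 152, Springer, 1995.

\end{thebibliography}

\end{document}
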